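\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\corr}{corr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\iprod}[1]{\langle#1\rangle}

\title{Overlapping communities from few seeds:\\
a short proof of recovery at the Kesten--Stigum threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

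\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Hopkins and Steurer that the
communities of the mixed-membership stochastic block model can be partially recovered in
polynomial time above the Kesten--Stigum threshold, with an accuracy that does not degrade
as the number of communities grows. Their proof decomposes a very noisy tensor by the
sum-of-squares method. Ours uses one count of pairs of paths, Markov's inequality, and
linear algebra.

It also gives a sharper bound. If the signal-to-noise ratio is $1/(1-\delta)$, we obtain a
$\delta-n^{-\Omega(1)}$ fraction of the correlation of the true labeling with itself, in
place of $\delta^{O(1)}$.

The strategy is to reduce the dimension first. Self-avoiding walks to a few seed vertices
span a small subspace that captures a $\delta$ fraction of the signal. Inside this subspace,
a holdout set reveals the moments of the community vectors almost exactly, and Jennrich's
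classical algorithm separates them.
\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Community detection} is the task of inferring hidden vertex labels from a graph whose
edges depend on them. In the stochastic block model the labels and edges are random, and one
asks how few edges allow an efficient algorithm to beat blind guessing. For a fixed number of
disjoint communities, the answer predicted in \cite{DKMZ11} is the \emph{Kesten--Stigum
threshold}, and algorithms reaching it were found in \cite{Mas14,MNS18,BLM15,AS18}.

Hopkins and Steurer \cite{HS17} reached this threshold for overlapping communities, with a
guarantee that depends only on the distance to the threshold. The obstacle is a symmetry.
Second moments determine the span of the community vectors, but not the vectors themselves.
Third moments determine the vectors, but near the threshold the $n\times n\times n$ moment
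tensor can be estimated only with small correlation. Much of \cite{HS17} is devoted to
estimating this tensor and to decomposing it despite the noise.

In this work we avoid the noisy tensor altogether. We pay the statistical price once, in
choosing a subspace of $\R^n$ of small dimension. What remains is a low-dimensional problem
for which we have samples to spare.

\paragraph{Organization}
The rest of this section states the result and relates it to earlier work.
Section~\ref{sec:techniques} (Techniques) outlines the argument and proves two small tools.
Section~\ref{sec:mm} (Subspace estimation) gives the algorithm and its analysis.
Section~\ref{sec:tensor} (Tensor decomposition) proves the stability of Jennrich's algorithm
in the form we use. The appendix contains two routine calculations. No result of
\cite{HS17} is used.

\subsection{Recovering overlapping communities}

Write $\Delta_{k-1}$ for the set of probability vectors in $\R^k$, where $k\ge2$.

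\begin{definition}[Mixed-membership block model \cite{ABFX08,HS17}]
The labels $\sigma_1,\dots,\sigma_n\in\Delta_{k-1}$ are independent Dirichlet vectors with
parameters $(\alpha/k,\dots,\alpha/k)$. For $\alpha=0$ they are uniformly random coordinate
vectors. Given the labels, the graph $G$ contains each pair $\{i,j\}$ independently with
probability
\[
  \tfrac dn\Bigl(1+\e\bigl(\iprod{\sigma_i,\sigma_j}-\tfrac1k\bigr)\Bigr).
\]
The parameters $d,\e,k,\alpha$ are known and may depend on $n$. They must make this
expression lie in $[0,1]$ for all labels, which forces $|\e|\le k$.
\end{definition}

\paragraph{Measuring accuracy}
As in \cite{HS17}, a labeling $\tau_1,\dots,\tau_n\in\Delta_{k-1}$ is scored by
\[
  \corr(\sigma,\tau)=\max_\pi\frac1n\sum_{i=1}^n\iprod{\sigma_i,\pi\tau_i}-\frac1k\,,
\]
where $\pi$ permutes the $k$ coordinates. Put
\[
  \delta=1-\frac{k^2(\alpha+1)^2}{\e^2d}\,,\qquad t=\frac{k(\alpha+1)}{k+\alpha}\,.
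\]
The Kesten--Stigum condition is $\delta>0$. The true labeling has expected score
$\frac1t-\frac1k=\frac{k-1}{k(\alpha+1)}$, which is also the variance
$\E\norm{\sigma_i-\frac1k\one}^2$ of a label.

\paragraph{Main result}
We prove the following.\footnote{Running times count operations on real numbers. Gaussian
sampling and symmetric eigendecomposition are treated as polynomial-time primitives.}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that the following holds for all large enough $n$.
Suppose $k(\alpha+1)\le n^c$ and $\delta\ge n^{-c}$. Then a randomized algorithm with running
time $n^{O(1/\delta)}$ computes from $G$ two labelings $\tau,\tau'$ with
\begin{align}
  \E\corr(\sigma,\tau)&\ge(\delta-n^{-c})\Bigl(\frac1t-\frac1k\Bigr),\label{eq:corr}\\
  \E\min_\pi\frac1n\sum_{i=1}^n\norm{\sigma_i-\pi\tau'_i}^2
  &\le(1-\delta+n^{-c})\Bigl(\frac1t-\frac1k\Bigr).\label{eq:mse}
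\end{align}
\end{theorem}

This contains the main theorem of Hopkins and Steurer.

\begin{corollary}[{\cite[Theorems 1.6 and 5.1]{HS17}}]\label{cor:hs}
There is an absolute constant $C$ such that, if $k,\alpha,\e^2d\le n^{o(1)}$ and $\delta>0$,
then for large $n$ an algorithm with running time $n^{O(1/\delta)}$ achieves
$\E\corr(\sigma,\tau)\ge\delta^C(\frac1t-\frac1k)$. If $\delta\ge n^{-o(1)}$, in particular
if $\delta$ is constant, one can take $C=2$.
\end{corollary}

The informal version \cite[Theorem 1.4]{HS17} is phrased in terms of the centered community
vectors. Expanding the square in \eqref{eq:mse} and applying the AM--GM inequality shows that
the corresponding vectors of $\tau'$, suitably permuted, have normalized correlation at least
$\sqrt{\delta-n^{-c}}$ with them. The meta-theorems and lower bounds of \cite{HS17} are
separate results, and we do not treat them.

\paragraph{Comparison to the original proof}
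The proof in \cite{HS17} has second-moment analyses for both paths and long-armed stars. It
uses one sum-of-squares program to lift a 3-tensor to a 4-tensor and another to decompose
the result, supported by a cross-validation oracle and sign tests. It runs different
algorithms in three ranges of $\delta$. We keep the polynomials indexed by self-avoiding
paths, their evaluation by color coding, the use of a holdout set, and the device of shifting
the community vectors to make them independent. All the other components just listed
disappear, and a single algorithm proves Theorem~\ref{thm:main}.

\paragraph{Comparison to moment methods}
Counting 3-stars across a partition of the vertices, whitening, and decomposing is the method
of Anandkumar, Ge, Hsu and Kakade \cite{AGHK14}, building on \cite{AFHKL12}. It misses the
threshold by polylogarithmic factors. Our second stage is essentially their method, run
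inside a subspace.

The closest precedent for combining the two stages is the work of Abbe, Li and Sly
\cite{ALS20}. They count stars on held-out edges, weighting the leaves by non-backtracking
eigenvectors, in order to estimate a fixed graphon. They rely on the spectral analysis of
\cite{BLM15} and assume that the informative eigenvalues are simple. Here the informative
eigenvalue has multiplicity $k-1$, which may grow with $n$. Our subspace is deliberately much
larger than the signal, and this is why no spectral analysis of the graph is needed.

\paragraph{Comparison to other walk-based algorithms}
Self-avoiding walks were used for the block model in \cite{Mas14,MNS18}, and the geometric
series in our variance bound goes back to Kesten and Stigum \cite{KS66}. Comparison with
reference vertices appears in \cite{AS15}, and seeds with revealed labels in \cite{KMS16}.
Sums over walks weighted by the true labels serve as an analytical device in
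\cite{BLM15,HHMRS26}. For disjoint communities, \cite{CMSW25} obtains weak recovery for far
more communities than we allow, and for two communities optimal accuracy is attainable; see
\cite{HHMRS26}. Neither of these results concerns overlapping communities.

\section{Techniques}\label{sec:techniques}

Rescale the centered labels to vectors $x_i$ with identity covariance on $\one^\perp$.
Rescale the centered edge indicators to variables $Y_{ij}$ with conditional mean
$\iprod{x_i,x_j}$. For a path $\gamma=(\gamma_0,\dots,\gamma_\ell)$ in the complete graph, let
$Y_\gamma=\prod_{a=1}^{\ell}Y_{\gamma_{a-1}\gamma_a}$. Then $Y_\gamma x_{\gamma_\ell}$ is an
unbiased estimator of $x_{\gamma_0}$.

\subsection{Seeds without labels}

Imagine that we knew the labels of a set $S$ of $m$ seeds, where $m$ is a small power of $n$.
We could estimate $x_i$ by averaging $Y_\gamma x_{\gamma_\ell}$ over long paths from $i$ to
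$S$. Call this average $Z_i$. Pairs of paths that agree for $r$ steps and then separate
contribute about $(1-\delta)^r\E\norm{x_i}^2$ to $\E\norm{Z_i}^2$, and the other pairs are
negligible. So $\E\norm{Z_i}^2\approx\delta^{-1}\E\norm{x_i}^2$, and $\delta Z_i$ explains a
$\delta$ fraction of the variance of $x_i$.

We do not know the seed labels. However, $Z$ is a multiple of $PX_S$, where the rows of $X_S$
are the seed labels and the $m$-column matrix $P$ of path sums depends only on the graph.
\emph{Whatever the seed labels are, the columns of $Z$ lie in the column space of $P$.}
The orthogonal projection of the community vectors onto this known space is therefore at
least as good an estimate as $\delta Z$.

\subsection{Moments in a small subspace}

This projection is described by only $mk$ numbers. We set aside $\sqrt n$ vertices, far more
than any power of $m$ that we need. Each of them gives an independent, unbiased sample of the
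second and third moments of the projected community vectors. The averages are accurate to a
large inverse power of $m$, so the tensor that we decompose is nearly noiseless. From here on
we can afford to lose any fixed power of $m$, which keeps the estimates crude.

\subsection{Rounding by projection}

To convert squared error into correlation, we double the estimate and project it. This plays
the role of the correlation-preserving projection of \cite{HS17}.

\begin{lemma}\label{lem:round}
Let $\mathcal C\subseteq\R^k$ be closed and convex, let $x\in\mathcal C$ and $y\in\R^k$, and
let $z$ be the point of $\mathcal C$ nearest to $2y$. Then
$\iprod{x,z}\ge\norm x^2-\norm{x-y}^2$.
\end{lemma}

\begin{proof}
The nearest point satisfies $\iprod{2y-z,x-z}\le0$. Substituting $2y-z=x+(x-z)+2(y-x)$ gives
\[
  \iprod{x,x-z}\le-\norm{x-z}^2-2\iprod{y-x,x-z}\le\norm{y-x}^2.\qedhere
\]
\end{proof}

\subsection{Summing over paths in polynomial time}

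Following \cite{HS17}, who credit the suggestion to Wigderson, we use color coding
\cite{AYZ95}. For disjoint sets $V,S\subseteq[n]$, let $\Gamma$ be the set of sequences
$\gamma=(\gamma_0,\dots,\gamma_\ell)$ of distinct vertices with
$\gamma_0,\dots,\gamma_{\ell-1}\in V$ and $\gamma_\ell\in S$. We call $\gamma_0$ the
\emph{root} and $\gamma_\ell$ the \emph{tip}.

\begin{lemma}\label{lem:color}
In randomized time $(2e)^\ell n^{O(1)}$ one can compute the $V\times S$ matrix
\[
  P_{ij}=\sum_{\gamma\in\Gamma:\ \gamma_0=i,\ \gamma_\ell=j}F_\gamma Y_\gamma\,,
\]
where the weights $F_\gamma\ge0$ depend only on the coins of the algorithm and satisfy
$\E F_\gamma=1$ and $\E F_\gamma F_{\gamma'}\le1+1/n$ for all $\gamma,\gamma'\in\Gamma$.
\end{lemma}

\begin{proof}
Under a random coloring $\chi\colon V\to[\ell]$, the vertices
$\gamma_0,\dots,\gamma_{\ell-1}$ get distinct colors with probability
$\rho=\ell!/\ell^\ell\ge e^{-\ell}$. Draw $\lceil ne^\ell\rceil$ independent colorings, and
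let $\rho F_\gamma$ be the fraction for which this happens. Then $F_\gamma$ has mean $1$ and
variance at most $1/n$. Cauchy--Schwarz bounds $\E F_\gamma F_{\gamma'}$.

For one coloring and $U\subseteq[\ell]$, let $P^U_{ij}$ be the sum of $Y_\gamma$ over the
paths from $i$ to $j$ whose vertices before $j$ lie in $V$ and have distinct colors forming
the set $U$. It vanishes unless $\chi(i)\in U$. In that case it equals $Y_{ij}$ if $|U|=1$,
and $\sum_{i'\in V\setminus\{i\}}Y_{ii'}P^{U\setminus\{\chi(i)\}}_{i'j}$ otherwise. This
recursion gives $P^{[\ell]}$ in time $2^\ell n^{O(1)}$, and $P$ is the average of
$P^{[\ell]}/\rho$ over the colorings.
\end{proof}

\section{Subspace estimation for mixed-membership block models}\label{sec:mm}

\subsection{The algorithm and the main theorem}

Norms of vectors, matrices and tensors are all Euclidean (Frobenius). Let
$\Pi=\mathrm{Id}-\frac1k\one\one^\top$, let $G_{ij}$ be the edge indicators, and set
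\[
  L=k(\alpha+1),\qquad p=\frac dn,\qquad x_i=\sqrt L\,\bigl(\sigma_i-\tfrac1k\one\bigr),
  \qquad Y_{ij}=\frac L{\e p}\,(G_{ij}-p).
\]
The next fact, checked in the appendix, is all we use about the distribution of labels and
edges.

\begin{fact}\label{fact:model}
The $x_i$ are i.i.d.\ and satisfy $x_i\perp\one$, $\norm{x_i}^2\le L$, and
\[
  \E x_ix_i^\top=\Pi,\qquad
  \E x_i^{\otimes3}=\kappa\sum_{s=1}^k(\Pi e_s)^{\otimes3},\qquad
  \kappa=\frac{2\sqrt L}{\alpha+2}\ge\frac2{\sqrt L}\,.
\]
Given the labels, the $Y_{ij}$ with $i<j$ are independent, with
\[
  \E[Y_{ij}\mid\sigma]=\iprod{x_i,x_j},\qquad
  \E[Y_{ij}^2\mid\sigma]=n(1-\delta)\,K(x_i,x_j).
\]
Here $K$ is symmetric, $0\le K\le2L$, and $\E_{x_j}K(x_i,x_j)=1-p$ for every $x_i$.
\end{fact}

The constant $c\le10^{-3}$ will be fixed in the proof of Theorem~\ref{thm:main}. Constants
hidden by $O(\cdot)$, including those in exponents, are absolute and do not depend on $c$.
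We assume throughout that $n$ is large. Put
\[
  m=\lceil n^{100c}\rceil,\qquad\ell=\lceil2\delta^{-1}\ln n\rceil,
\]
so that $L,\,1/\delta\le m^{0.01}$ and $\ell+1\le\frac12m^{0.02}$. Fix a partition of $[n]$
into a seed set $S$ of size $m$, a holdout set $H$ of size $\lceil\sqrt n\rceil$, and a set
$V$ of size $N=n-O(\sqrt n)$. Let $X$ be the $N\times k$ matrix with rows $x_i$, $i\in V$.

\begin{algorithm}\label{alg:main}\leavevmode
\begin{enumerate}
\item Compute the matrix $P$ of Lemma~\ref{lem:color}. Choose $Q\in\R^{N\times m}$ with
orthonormal columns whose span contains the columns of $P$. (The unknown to be estimated is
now $M=Q^\top X/\sqrt N\in\R^{m\times k}$.)
\item From the edges between $H$ and $V$, estimate $T_2=\sum_s(Me_s)^{\otimes2}$ and
$T_3=\sum_s(Me_s)^{\otimes3}$ by Lemma~\ref{lem:moments}.
\item Decompose these estimates by Lemma~\ref{lem:jennrich} to get $\widehat M$. Let $y_i$,
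$i\in V$, be the rows of $\sqrt N\,Q\widehat M$.
\item For $i\in V$, let $\tau_i$ and $\tau_i'$ be the points of $\Delta_{k-1}$ nearest to
$\frac1k\one+2y_i/\sqrt L$ and $\frac1k\one+y_i/\sqrt L$, respectively. For $i\notin V$, let
$\tau_i=\tau'_i=\frac1k\one$.
\end{enumerate}
\end{algorithm}

Step 1 takes time $n^{O(1/\delta)}$ and the others take time $n^{O(1)}$. We state one lemma
for each of the first three steps, deduce the theorem, and then prove the lemmas.

\begin{lemma}[The subspace captures the signal]\label{lem:subspace}
We have
\[
  \E\norm{X-QQ^\top X}^2\le N(k-1)(1-\delta+m^{-1/2}).
\]
Moreover, with probability $1-O(m^{-1/2})$, every $f\perp\one$ satisfies
$\norm{Mf}\ge\norm f/m$.
\end{lemma}

\begin{lemma}[Moments from the holdout set]\label{lem:moments}
In polynomial time one can compute $\widehat T_2,\widehat T_3$ with
$\E\bigl(\norm{\widehat T_2-T_2}+\norm{\widehat T_3-T_3}\bigr)\le m^{O(1)}n^{-1/4}$.
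\end{lemma}

\begin{lemma}[Jennrich's algorithm]\label{lem:jennrich}
There are an absolute constant $C_0$ and a randomized polynomial-time algorithm with the
following guarantee. Let $M\in\R^{m\times k}$, with $2\le k\le m$, satisfy $M\one=0$ and
$\norm f/m\le\norm{Mf}\le m\norm f$ for all $f\perp\one$. Given $\sum_s(Me_s)^{\otimes2}$ and
$\sum_s(Me_s)^{\otimes3}$ up to error $m^{-C_0}$, with probability at least $1-3/m$ the
algorithm returns $\widehat M$ such that $\norm{\widehat M-M}\le1/m$ after a permutation of
its columns.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:moments} and Markov's inequality, the errors in Step 2 exceed $m^{-C_0}$
with probability at most $m^{C_0+O(1)}n^{-1/4}$. Fix $c$ so small that this is at most $1/m$.
We always have $M\one=0$ and $\norm M\le\sqrt L\le m$. So by Lemmas~\ref{lem:subspace}
and~\ref{lem:jennrich}, outside an event $\mathcal B$ of probability $O(m^{-1/2})$ we have
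$\norm{\widehat M-M}\le1/m$ after permuting columns. Step 4 commutes with this permutation,
and our measures of accuracy ignore it, so we take it to be the identity. Outside
$\mathcal B$, Pythagoras gives
\begin{equation}\label{eq:pyth}
  \sum_{i\in V}\norm{x_i-y_i}^2=\norm{X-QQ^\top X}^2+N\norm{\widehat M-M}^2
  \le\norm{X-QQ^\top X}^2+N/m^2 .
\end{equation}

Let $\mathcal C=\sqrt L\,(\Delta_{k-1}-\frac1k\one)$ and $z_i=\sqrt L\,(\tau_i-\frac1k\one)$.
Then $nL\corr(\sigma,\tau)\ge\sum_{i\in V}\iprod{x_i,z_i}$, and for $i\in V$ the vector $z_i$
is the point of $\mathcal C$ nearest to $2y_i$. Outside $\mathcal B$ we apply
Lemma~\ref{lem:round} and \eqref{eq:pyth}. On $\mathcal B$ we use $\iprod{x_i,z_i}\ge-L$ and
$\norm X^2\le NL$. In both cases,
\[
  nL\corr(\sigma,\tau)\ge\norm X^2-\norm{X-QQ^\top X}^2-N/m^2-2NL\,\one_{\mathcal B}\,.
\]
Since $\E\norm X^2=N(k-1)$, Lemma~\ref{lem:subspace} yields
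\[
  nL\,\E\corr(\sigma,\tau)\ge N(k-1)\bigl(\delta-O(Lm^{-1/2})\bigr)\ge n(k-1)(\delta-n^{-c}).
\]
This is \eqref{eq:corr}, because $(k-1)/L=\frac1t-\frac1k$.

For \eqref{eq:mse}, projecting $y_i$ onto $\mathcal C$ does not increase its distance to
$x_i$, so \eqref{eq:pyth} bounds the error on $V$ outside $\mathcal B$. On $\mathcal B$, and
for the $O(\sqrt n)$ vertices outside $V$, we use that $\mathcal C$ has squared diameter $2L$.
Hence $nL$ times the left side of \eqref{eq:mse} is at most
$n(k-1)(1-\delta+O(Lm^{-1/2}))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hs}]
The hypotheses give $L\le n^c$ and $1-\delta=L^2/(\e^2d)\ge2n^{-c}$ for large $n$. If
$\delta\ge2n^{-c}$, then $\delta(1-\delta)\ge n^{-c}$. So $\delta-n^{-c}\ge\delta^2$, and
Theorem~\ref{thm:main} applies.

If $\delta<2n^{-c}$, then $\delta^{2/c}\le1/n$ and the claim with $C=2/c$ is trivial. Output
$\tau_1=e_1$ and $\tau_i=\frac1k\one$ for $i>1$. Since
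$\max_s\sigma_1(s)\ge\norm{\sigma_1}^2$, the expected score is at least
$\frac1n(\frac1t-\frac1k)$.
\end{proof}

\subsection{Second moments of seeded walks}

Here we prove Lemma~\ref{lem:subspace}. Let $X_S$ be the matrix with rows $x_j$, $j\in S$,
and define, for the analysis only,
\[
  Z=\frac N{|\Gamma|}\,PX_S\,.
\]
Its columns lie in the span of $Q$. Writing $\avg$ for the uniform average over $\Gamma$ or
$\Gamma^2$,
\begin{align}
  \tfrac1N Z^\top X&=\avg_\gamma\,F_\gamma Y_\gamma\,x_{\gamma_\ell}x_{\gamma_0}^\top\,,
  \label{eq:ZX}\\
  \tfrac1N\norm Z^2&=N\avg_{\gamma,\gamma'}\,\one\{\gamma_0=\gamma'_0\}\,
  F_\gamma F_{\gamma'}Y_\gamma Y_{\gamma'}\iprod{x_{\gamma_\ell},x_{\gamma'_\ell}}\,.
  \label{eq:ZZ}
\end{align}

For $\gamma,\gamma'\in\Gamma$, consider the graph formed by their common vertices and common
edges. Let $r$ be its number of edges and $q$ its number of components. Each component is a
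path, possibly a single vertex, so this graph has $r+q$ vertices. The first fact bounds the
contribution of one pair, and the second sums over pairs.

\begin{fact}\label{fact:pair}
Let $\gamma,\gamma'\in\Gamma$.
\begin{enumerate}
\item[(a)] $\E[Y_\gamma x_{\gamma_\ell}\mid x_{\gamma_0}]=x_{\gamma_0}$.
\item[(b)] If $q\ge1$ and $h$ is a function of the labels of the roots and tips with
$|h|\le L^2$, then $|\E Y_\gamma Y_{\gamma'}h|\le L^{6q}(n(1-\delta))^r$.
\item[(c)] If $q=1$ and $\gamma_0=\gamma'_0$, then
$0\le\E Y_\gamma Y_{\gamma'}\iprod{x_{\gamma_\ell},x_{\gamma'_\ell}}\le(k-1)(n(1-\delta))^r$.
\end{enumerate}
\end{fact}

\begin{proof}
Condition on the labels. An edge $\{i,j\}$ used once contributes $\iprod{x_i,x_j}$, and an
edge used twice contributes $n(1-\delta)K(x_i,x_j)$. We then average over labels using
$\E_{x_j}\iprod{x_i,x_j}x_j=x_i$. Applying this identity $\ell$ times, starting at the tip,
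gives (a).

For (b), the $q$ components cut the unshared edges of $\gamma$ into at most $q+1$ subpaths,
and likewise for $\gamma'$. The label of an interior vertex of such a subpath occurs only in
the two inner products next to it. Averaging over these labels collapses each subpath to the
inner product of its two end labels, which has absolute value at most $L$. Thus
\[
  |\E Y_\gamma Y_{\gamma'}h|\le L^{2q+2}\cdot L^2\cdot(n(1-\delta))^r\,
  \E\prod_{\{i,j\}\text{ shared}}K(x_i,x_j).
\]
The shared edges form a forest. Averaging over one leaf at a time shows that the last
expectation is $(1-p)^r\le1$. Finally, $2q+4\le6q$.

In (c), the paths agree up to $\gamma_r$ and are disjoint afterwards. As in (a), each of the
two tails averages to $x_{\gamma_r}$. Averaging next over
$x_{\gamma_0},\dots,x_{\gamma_{r-1}}$, in this order, leaves
$(n(1-\delta)(1-p))^r\,\E\norm{x_{\gamma_r}}^2$, and $\E\norm{x_{\gamma_r}}^2=k-1$.
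\end{proof}

The threshold enters through the quantity
\[
  \beta=\frac{n(1-\delta)}{N-\ell}\le1-\delta+O(n^{-1/2})\le1-\frac\delta2\,,
\]
which satisfies $\beta^\ell\le1/n$ and $1/(1-\beta)\le1/\delta+1/m$.

\begin{fact}\label{fact:count}
Let $W_j=\avg_{\gamma,\gamma'}\one\{q=j\}\,L^{6q}(n(1-\delta))^r$. Then
\[
  \sum_{j\ge1}W_j\le2m^{-6/7}\qquad\text{and}\qquad n\sum_{j\ge2}W_j\le2m^{-5/7}.
\]
\end{fact}

\begin{proof}
Fix $\gamma$, and let $\gamma'$ be uniform in $\Gamma$. An intersection with $j$ components
is described by giving, for both ends of each component, the position on $\gamma$ and the
position on $\gamma'$. There are at most $(\ell+1)^{4j}$ descriptions. Each determines $r$
and prescribes the vertices of $\gamma'$ at $r+j$ positions. A prescribed vertex of $V$ costs
a factor at most $1/(N-\ell)$ in probability, and a prescribed tip costs $1/m$. So each
description holds with probability at most $(N-\ell)^{-r-j}\,n/m$. Using $\beta\le1$ and
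$N-\ell\ge n/2$, we get
\[
  W_j\le\Bigl(\frac Dn\Bigr)^j\frac nm\,,\qquad\text{where } D=2L^6(\ell+1)^4\le m^{1/7}.
\]
The two sums are therefore at most $2D/m$ and $2D^2/m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:subspace}]
Recall that the weights $F_\gamma$ are independent of the graph and the labels. By
\eqref{eq:ZX} and Fact~\ref{fact:pair}(a), the matrix $Z^\top X/N$ has mean $\Pi$. Expand its
squared norm as an average over pairs of paths. A vertex-disjoint pair contributes
$\E F_\gamma F_{\gamma'}\cdot\norm\Pi^2$, by independence. For the other pairs use
Fact~\ref{fact:pair}(b) with
$h=\iprod{x_{\gamma_0},x_{\gamma'_0}}\iprod{x_{\gamma_\ell},x_{\gamma'_\ell}}$. Since
$\norm\Pi^2=k-1$, Fact~\ref{fact:count} gives
\begin{equation}\label{eq:var}
  \E\bigl\lVert\tfrac1NZ^\top X-\Pi\bigr\rVert^2
  \le\bigl(1+\tfrac1n\bigr)\bigl(k-1+2m^{-6/7}\bigr)-(k-1)\le m^{-1/2}.
\end{equation}

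Next consider \eqref{eq:ZZ}. Two random paths have the same root and the same first $r$ edges
with probability at most $N^{-1}(N-\ell)^{-r}$ if $r<\ell$, and at most
$N^{-1}(N-\ell)^{-\ell}\,n/m$ if $r=\ell$. Use Fact~\ref{fact:pair}(c) for the pairs with
$q=1$, and Facts~\ref{fact:pair}(b) and~\ref{fact:count} for those with $q\ge2$. This gives
\begin{equation}\label{eq:norm}
\begin{aligned}
  \tfrac1N\E\norm Z^2
  &\le\bigl(1+\tfrac1n\bigr)\Bigl[(k-1)\Bigl(\sum_{r<\ell}\beta^r+\beta^\ell\,\frac nm\Bigr)
  +2m^{-5/7}\Bigr]\\
  &\le(k-1)\bigl(\delta^{-1}+m^{-1/2}\bigr).
\end{aligned}
\end{equation}

Among matrices with columns in the span of $Q$, the one closest to $X$ is $QQ^\top X$, and
$\delta Z$ is one such matrix. As $\E\iprod{X,Z}=\E\norm X^2=N(k-1)$, we conclude that
\[
  \E\norm{X-QQ^\top X}^2\le\E\norm{X-\delta Z}^2
  \le N(k-1)\bigl(1-2\delta+\delta+m^{-1/2}\bigr).
\]
This is the first claim.

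By \eqref{eq:var}, \eqref{eq:norm} and Markov's inequality, with probability $1-O(m^{-1/2})$
we have both $\norm{Z^\top X/N-\Pi}\le\frac12$ and $\norm Z^2\le Nm$. Then for every unit
vector $f\perp\one$,
\[
  \tfrac12\le\tfrac1N\iprod{Zf,Xf}=\tfrac1N\iprod{Q^\top Zf,Q^\top Xf}\le\sqrt m\,\norm{Mf},
\]
which gives the second claim.
\end{proof}

\subsection{Moments from the holdout set}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Condition on $Q$ and $X$. They are independent of the labels in $H$, and the conditioning
does not affect the law of the edges between $H$ and $V$ given the labels. Let $Q_i\in\R^m$
be the $i$-th row of $Q$, so that $\sum_i\norm{Q_i}^2=m$. Assign each vertex of $V$
independently and uniformly to one of three classes $V_1,V_2,V_3$. For $u\in H$ and
$j\in\{1,2,3\}$ put
\[
  w_{u,j}=\frac3{\sqrt N}\sum_{i\in V_j}Y_{ui}Q_i\,,\qquad
  M_j=\frac3{\sqrt N}\sum_{i\in V_j}Q_ix_i^\top\,.
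\]
Our estimates are
\[
  \widehat T_2=\frac1{|H|}\sum_{u\in H}w_{u,1}\otimes w_{u,2}\,,\qquad
  \widehat T_3=\frac1{\kappa|H|}\sum_{u\in H}w_{u,1}\otimes w_{u,2}\otimes w_{u,3}\,.
\]

Fix the classes. We have $M_j\Pi=M_j$ and $\norm{M_j}\le3\sqrt L$. Given $x_u$, the three
vectors $w_{u,j}$ are independent, with means $M_jx_u$ and with
\[
  \E\bigl[\norm{w_{u,j}}^2\mid x_u\bigr]
  \le\norm{M_jx_u}^2+\frac9N\cdot2Ln\sum_i\norm{Q_i}^2\le m^2.
\]
By Fact~\ref{fact:model}, the estimates $\widehat T_2$ and $\widehat T_3$ have means
\[
  \sum_sM_1e_s\otimes M_2e_s\qquad\text{and}\qquad\sum_sM_1e_s\otimes M_2e_s\otimes M_3e_s\,.
\]
Each is an average of $|H|\ge\sqrt n$ i.i.d.\ terms of second moment $m^{O(1)}$. So its
expected distance from its mean is at most $m^{O(1)}n^{-1/4}$.

It remains to replace each $M_j$ by $M$. Over the choice of classes, $M_j$ has mean $M$, and
\[
  \E\norm{M_j-M}^2=\frac2N\sum_i\norm{Q_i}^2\norm{x_i}^2\le\frac{2mL}N\,.
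\]
The two means above are multilinear in the $M_j$, with norms at most the product of the norms
of their arguments. Replacing one $M_j$ at a time therefore changes them by at most
$m^{O(1)}n^{-1/2}$ in expectation, and turns them into $T_2$ and $T_3$.
\end{proof}

\section{Tensor decomposition from accurate moments}\label{sec:tensor}

The algorithm of Lemma~\ref{lem:jennrich} is classical \cite{Har70,LRA93}, and its stability
is well known (see for example \cite{AFHKL12,BCMV14}). We include a proof, based on the
following standard fact from the appendix.

\begin{fact}\label{fact:lip}
If $\varphi\colon\R\to\R$ is $\Lambda$-Lipschitz and $A,A'$ are symmetric matrices, then
$\norm{\varphi(A)-\varphi(A')}\le\Lambda\norm{A-A'}$.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:jennrich}]
Append a row of ones to $M$, obtaining a matrix $B$ with columns $b_s=(Me_s,1)$. Since
$B^\top B=M^\top M+\one\one^\top$, all $k$ singular values of $B$ lie in $[1/m,m]$. Let
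$B_2=\sum_sb_s^{\otimes2}=BB^\top$ and $B_3=\sum_sb_s^{\otimes3}$. Each of their entries is
an entry of one of the two input moments, or an entry of $M\one=0$, or equals $k$. So we know
$B_2$ and $B_3$ up to error $\eta=2m^{-C_0}$. We symmetrize the estimates, which does not
increase the error.

\emph{Exact input.}
Let $\varphi(z)=z^{-1/2}$ for $z\ge m^{-2}$, and $\varphi(z)=m^3z$ otherwise. Compute
$R=\varphi(B_2)$. The singular value decomposition of $B$ shows that the vectors $o_s=Rb_s$
are orthonormal and that $B_2Ro_s=b_s$. Draw a standard Gaussian $g\in\R^{m+1}$, contract
$B_3$ with $g$, and multiply by $R$ on both sides to get
\[
  J=R\Bigl(\sum_s\iprod{g,b_s}\,b_sb_s^\top\Bigr)R=\sum_s\iprod{g,b_s}\,o_so_s^\top\,.
\]
The points $0,b_1,\dots,b_k$ are at mutual distance at least $1/m$. For each of the at most
$m^2$ pairs of them, the inner products with $g$ are within $m^{-4}$ of each other with
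probability at most $m^{-3}$. Also $\Pr[\norm g>m]\le2/m$. So with probability at least
$1-3/m$, we have $\norm g\le m$ and the numbers $0,\iprod{g,b_1},\dots,\iprod{g,b_k}$ are
more than $m^{-4}$ apart. Assume this from now on.

The unit eigenvectors of $J$ for its $k$ eigenvalues of largest magnitude are then $\pm o_s$.
For each of them compute
\[
  B_2R\,o_so_s^\top RB_2=b_sb_s^\top\,.
\]
The last column of this matrix is $b_s$, and we output its first $m$ entries.

\emph{Perturbed input.}
Run the same steps on the estimates, marking the results with hats. The function $\varphi$ is
$m^3$-Lipschitz, so $\norm{\widehat R-R}\le m^3\eta$ by Fact~\ref{fact:lip}. All factors in
$J$ have norm $m^{O(1)}$, so $\norm{\widehat J-J}\le m^{O(1)}\eta$. For large $C_0$ this is
less than $m^{-4}/3$. By Weyl's inequality, $\widehat J$ has exactly one eigenvalue within
$m^{-4}/3$ of each $\iprod{g,b_s}$, with a unit eigenvector that we call $\widehat o_s$. Its
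other eigenvalues are within $m^{-4}/3$ of $0$. The algorithm thus selects the vectors
$\widehat o_s$, in some order.

Let $\psi_s$ be a $3m^4$-Lipschitz function that equals $1$ within distance $m^{-4}/3$ of
$\iprod{g,b_s}$ and vanishes at distance $2m^{-4}/3$ or more. Then $\psi_s(J)=o_so_s^\top$
and $\psi_s(\widehat J)=\widehat o_s\widehat o_s^{\,\top}$. By Fact~\ref{fact:lip}, these
differ by at most $m^{O(1)}\eta$. The final products again have factors of norm $m^{O(1)}$,
so the output has error at most $m^{O(1)}\eta$. This is at most $1/m$ when $C_0$ is a large
enough absolute constant.
\end{proof}

\appendix
\section{Toolkit}

\subsection{A linear algebra tool}

\begin{proof}[Proof of Fact~\ref{fact:lip}]
Let $(u_i)$ and $(v_j)$ be orthonormal eigenbases of $A$ and $A'$, with eigenvalues
$\lambda_i$ and $\mu_j$. Then
\[
  u_i^\top\bigl(\varphi(A)-\varphi(A')\bigr)v_j
  =\bigl(\varphi(\lambda_i)-\varphi(\mu_j)\bigr)\iprod{u_i,v_j},\qquad
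  u_i^\top(A-A')v_j=(\lambda_i-\mu_j)\iprod{u_i,v_j}.
\]
Square, compare, and sum over $i,j$.
\end{proof}

\subsection{Moments of the labels and edges}

\begin{proof}[Proof of Fact~\ref{fact:model}]
We have $x_i=\sqrt L\,\Pi\sigma_i$, so $x_i\perp\one$, $\norm{x_i}^2\le L$ and $\E x_i=0$.
For $\alpha>0$ and $a=\alpha/k$, the second and third moments of the Dirichlet distribution
are
\begin{align*}
  \E\sigma_i(s)\sigma_i(s')&=\frac{a^2+a\one_{s=s'}}{\alpha(\alpha+1)}\,,\\
  \E\sigma_i(s)\sigma_i(s')\sigma_i(s'')
  &=\frac{a^3+a^2(\one_{s=s'}+\one_{s=s''}+\one_{s'=s''})+2a\one_{s=s'=s''}}
  {\alpha(\alpha+1)(\alpha+2)}\,.
\end{align*}
Applying $\Pi$ in every index annihilates each term that is constant in some index. Only the
last term of each numerator survives, and we obtain
\[
  \E(\Pi\sigma_i)^{\otimes2}=\frac\Pi L\,,\qquad
  \E(\Pi\sigma_i)^{\otimes3}=\frac2{L(\alpha+2)}\sum_s(\Pi e_s)^{\otimes3}.
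\]
For $\alpha=0$ both formulas are immediate. They give the stated moments of $x_i$, and
$\kappa\ge2/\sqrt L$ because $\alpha+2\le L$.

Given the labels, $G_{ij}$ has mean $p\,(1+\frac\e L\iprod{x_i,x_j})$, which gives the mean of
$Y_{ij}$. Since $(G_{ij}-p)^2=(1-2p)G_{ij}+p^2$ and $L^2/(\e^2p)=n(1-\delta)$, the formula for
the second moment holds with
\[
  K(x_i,x_j)=1-p+(1-2p)\,\frac\e L\,\iprod{x_i,x_j}.
\]
This is nonnegative, being a positive multiple of a second moment. It is at most
$1+|\e|\le2L$, and its average over $x_j$ is $1-p$.
\end{proof}

\end{document}
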